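# Nonlinear relaxation and roughness of domain walls on faceted surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the walls between facets in the continuum model of epitaxial growth with slope selection. The dynamic exponent $z=2$, previously obtained from a few modes of the linearized equation, is proved for the full nonlinear equation without noise. On a substrate of size $L$ the relaxation rate is asymptotically $8\pi^2/L^2$, for wall displacements up to order $L/\sqrt{\ln L}$. For the linearized Langevin equation we find all long-wavelength modes and the wall correlation function. The structure factor is proportional to $1/|q|$, so the walls are logarithmically rough and not flat, as had been concluded. The edges of a pyramid behave differently: a displacement $s$ can take a time of at least order $sL^2$ to relax.

PACS numbers: 05.70.Ln, 64.60.My, 68.35.Ct

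Unstable growth by molecular beam epitaxy on a substrate with square symmetry is commonly modeled [1] by a Langevin equation for the height $h(x,y,t)$,

$$\partial_th=-f+\eta,\qquad f=\tfrac12\Delta\Delta h-\partial_xW'(h_x)-\partial_yW'(h_y).\tag{1}$$

Here $W(m)=\frac14(m^2-1)^2$ selects the slopes $(\pm1,\pm1)$, and $\eta$ is white noise with covariance $2\epsilon\,\delta(\mathbf r-\mathbf r')\delta(t-t')$. The force $f$ is the functional derivative of

$$F=\int\left[\tfrac14|\nabla\nabla h|^2+W(h_x)+W(h_y)\right]dx\,dy.\tag{2}$$

The surface breaks up into facets separated by domain walls, and the resulting pyramids coarsen as $t^n$.

Siegert, Plischke, and Zia (SPZ) [2] linearized (1) about a state with two walls. From three branches of the spectrum, two of them estimated, they obtained the dynamic exponent $z=2\ne1/n$. They also concluded that the wall structure factor scales as $1/(q^2L_y)$, so that the walls are flat. Later work has centered on $n$. Siegert [3] identified the diagonal walls, or roof tops, that control coarsening. Formal theories give $n=1/3$ or somewhat less [3,4], and Kohn and Yan [5] proved a time-averaged form of $n\le1/3$ for the isotropic model. We know of no further progress on the relaxation problem. The linearization in [2] presupposes displacements smaller than the wall thickness, so it leaves open whether $z\ne1/n$ is only a feature of infinitesimal amplitudes.

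In this letter we show that it is not. We first solve the linear problem at long wavelengths, which confirms $z=2$ but corrects the structure factor and the width. We then prove our main result: for the noiseless nonlinear equation, $z=2$ persists up to displacements of order $L/\sqrt{\ln L}$, with the same prefactor. Finally, we show that this statement is false for a pyramid.

The closest rigorous results concern model B, where $z=3$. Stability of its diffuse fronts has been proved for perturbations that are small on the scale of the front [6]. For the sharp-interface limit, Chugreeva, Otto, and Westdickenberg [7] reached large displacements by propagating a scale-invariant bound on the dissipation. We borrow that idea, together with the straightening of a free boundary by a change of coordinates [8]. Here the wall remains diffuse, and no sharp-interface limit is taken.

As in [2], we take $h(x+L_x,y)=h(x,y)+L_x$ and period $L_y=2\ell$ in $y$. The two-domain state is $h_c=x+\Phi(y)$, with slope

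$$\varphi=\Phi'=\beta\sqrt\mu\,\mathrm{sn}(\beta y|\mu),\qquad\beta^2=2/(1+\mu),$$

where $\mu$ is chosen so that the least period is $L_y$. It satisfies $\frac12\varphi''=W'(\varphi)$ and has wall 1 at $y=0$ and wall 2 at $y=\ell$. Throughout, $L_y$ is large and $\|\cdot\|$ is the $L^2$ norm. The constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on the system size.

A small deviation $\chi=h-h_c$ obeys $\partial_t\chi=-\mathcal L\chi+\eta$. On modes proportional to $e^{iqx}$,

$$\mathcal L_q=2q^2+\tfrac12q^4-q^2\partial_y^2+\mathcal K,\qquad\mathcal K=-\partial_yH\partial_y,\qquad H=-\tfrac12\partial_y^2+3\varphi^2-1.\tag{3}$$

$H$ is a Lamé operator [9]. With $b=(1-\mu)/(1+\mu)=O(e^{-\ell})$, its five lowest eigenvalues are

$$E_0=1-\sqrt{1+3b^2},\qquad0,\qquad\tfrac32(1-b),\qquad\tfrac32(1+b),\qquad1+\sqrt{1+3b^2}.$$

The first two eigenfunctions are even: $e_0\propto1-(1+\mu-\sqrt{1-\mu+\mu^2})\,\mathrm{sn}^2$ and $\varphi'$. The next two, $\mathrm{sn\,dn}$ and $\mathrm{sn\,cn}$, are odd. On the orthogonal complement of these four, $H\ge2$.

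Normalize $\int_0^\ell e_0=2$ and put $\kappa_{1,2}=\frac12(\varphi'\pm e_0)$. Then $\kappa_j$ and its derivatives decay exponentially away from wall $j$, and $\int_0^\ell\kappa_1=-\int_0^\ell\kappa_2=1$. We decompose any periodic $\chi(y)$ as

$$\chi_y=-a_1\kappa_1-a_2\kappa_2+\gamma,\qquad\gamma\perp\kappa_1,\kappa_2.\tag{4}$$

Let superscripts e and o denote even and odd parts. Define an even periodic function $B$ by

$$B(y)=a_1-\int_0^y\gamma^{\rm e}=-\chi^{\rm o}(y)+a_1\int_y^\ell\kappa_1-a_2\int_0^y\kappa_2,\qquad0\le y\le\ell.\tag{5}$$

It equals $a_j$ on wall $j$, and so extends the wall displacements into the facets. Since $(a_1-a_2)^2\le\ell\|\gamma\|^2$,

$$\langle\chi,\mathcal K\chi\rangle=\langle\gamma,H\gamma\rangle+\tfrac14E_0(a_1-a_2)^2\|e_0\|^2\ge(1-Ce^{-\ell})\langle\gamma,H\gamma\rangle\ge c\|\gamma\|_{H^1}^2.\tag{6}$$

Thus $\mathcal K\ge0$, and the only zero modes of $\mathcal L$ are $1$ and $\varphi$. For odd $\chi$, the function $\gamma$ is orthogonal to all four low eigenfunctions, so

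$$\langle\chi,\mathcal K\chi\rangle\ge(2-Ce^{-\ell})\|B'\|^2,\qquad\big|\|\chi\|^2-\|B\|^2\big|\le C\|B\|_\infty^2.\tag{7}$$

The Cauchy–Schwarz inequality in Fourier space gives, for any $k>0$,

$$\|B\|_\infty^2\le2R_k\int(B'^2+k^2B^2),\qquad R_k=\frac1{L_y}\sum_p\frac1{2(k^2+p^2)}=\frac{\coth k\ell}{4k},\tag{8}$$

where $p$ runs over $p_n=2\pi n/L_y$, $n\in\mathbb Z$. For trial functions we use an identity that follows from $H\varphi'=0$ and $H\varphi=2\varphi^3$. For any even $B$,

$$\langle B\varphi,\mathcal KB\varphi\rangle=\int\left[\tfrac12\varphi^2B''^2+(2\varphi^4+\varphi'^2-\tfrac32\varphi\varphi'')B'^2\right]\le\tfrac12\|B''\|^2+2\|B'\|^2+C\|B'\|_\infty^2.\tag{9}$$

These estimates determine the low-lying spectrum. In each parity sector, the eigenvalues of $\mathcal L_q$ are

$$\lambda_n(q)=2k^2\,[1+O(k+1/L_y)],\qquad k^2=q^2+p_n^2,\qquad n=0,1,\dots,\tag{10}$$

whenever $k\le c$.

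For the lower bound, note that $\mathcal L_q\ge2q^2+\mathcal K$, which settles $n=0$. For $n\ge1$, the span of the first $n+1$ odd eigenfunctions of $\mathcal K$ contains a $\chi\ne0$ whose $B$ is orthogonal to $\cos p_my$ for $0\le m<n$. Then $\|B\|\le\|B'\|/p_n$, and (7) and (8) give $\langle\chi,\mathcal K\chi\rangle\ge2p_n^2(1-Cp_n)\|\chi\|^2$.

For even $\chi$, split off from $\chi_y$ its components along the two odd eigenfunctions of $H$. Their primitives, multiples of cn and dn, are localized at the walls. Hence $\chi=\chi_1+\chi_2$ with $\langle\chi,\mathcal K\chi\rangle\ge2\|\chi_1'\|^2+c\|\chi_2\|^2$, and the same argument applies to $\chi_1$.

The upper bound follows from the min-max principle with trial functions $B\varphi$ (odd) and $B$ (even), where $B$ is a combination of $\cos p_my$, $m\le n$. We use (9), $3\varphi^2-1\le2$, $\|B\|_\infty^2\le C(p_n+1/L_y)\|B\|^2$, and $\|B'\|_\infty\le p_n\|B\|_\infty$. In particular, the breathing mode has the asymptotic gap $8\pi^2/L_y^2$, for which SPZ had the bound $96/L_y^2$.

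Next we sum over all modes to obtain the wall correlations. To linear order, wall 1 lies at $y_1[\chi]=-\chi_y(0)/\varphi'(0)$, which involves only the odd part of $\chi$. Let $\psi_n$ be the normalized eigenfunctions of $\mathcal L_q$, and normalize Fourier transforms by $L_x^{-1/2}$. The wall structure factor is then

$$S_I(q,\tau)=\epsilon\sum_ny_1[\psi_n]^2\,\lambda_n^{-1}e^{-\lambda_n\tau}.$$

For $\omega\ge0$ and $k^2=q^2+\omega/2\le c$, we claim that

$$\sum_n\frac{y_1[\psi_n]^2}{\lambda_n+\omega}=\max_\chi\frac{y_1[\chi]^2}{\langle\chi,(\mathcal L_q+\omega)\chi\rangle}=R_k\,[1+O(k^{1/2}+1/L_y)].\tag{11}$$

By (4) and (6), $y_1=B(0)+O(\langle\chi,\mathcal K\chi\rangle^{1/2})$. By (7) and (8), the denominator is at least $(1-Ck-C/L_y)B(0)^2/R_k$. Since $R_k\ge1/(4k)$, this proves the upper bound.

For the lower bound take $\chi=-B\varphi$ with $B=\cosh k(y-\ell)$ on $[0,L_y]$. This $B$ saturates (8), and $y_1=B(0)$. Its corner at $y=0$ does not affect (9), because $\varphi(0)=0$. The denominator is therefore at most $B(0)^2[(1+Ck^2)/R_k+Ck^2]$, which proves (11).

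At $\omega=0$ we obtain

$$S_I(q,0)=\frac{\epsilon\coth(|q|L_y/2)}{4|q|}\,[1+O(|q|^{1/2}+1/L_y)].\tag{12}$$

If $q\to0$ while $|q|L_y$ tends to a nonzero limit, possibly infinite, then uniformly in $\tau\ge0$

$$S_I(q,\tau)=\frac\epsilon{L_y}\sum_p\frac{e^{-2(q^2+p^2)\tau}}{2(q^2+p^2)}+o(\epsilon/|q|).\tag{13}$$

To see this, multiply $S_I$ and the sum by $|q|/\epsilon$. Each is then the integral of $e^{-\lambda\tau}$ against a finite positive measure in $\lambda/q^2\in[2,\infty]$. By (11), the two measures give the same limiting integrals of $\lambda/(\lambda+\omega)$ at every fixed $\omega/q^2$. These functions span a dense set of continuous functions on $[2,\infty]$. This proves (13) at fixed $q^2\tau$, and monotonicity in $\tau$ makes it uniform.

The relaxation function for $|q|L_y\to\infty$, and the squared width for $L_x=L_y=L$ with a small fixed cutoff $q_0$, are thus

$$\frac{S_I(q,\tau)}{S_I(q,0)}\to\operatorname{erfc}\sqrt{2q^2\tau},\qquad\frac1L\sum_{0<|q|\le q_0}S_I(q,0)=\frac\epsilon{4\pi}\ln L+O(\epsilon).\tag{14}$$

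The walls are rough. The leading terms kept by SPZ are indeed of order $1/(q^2L_y)$, but about $|q|L_y$ terms of (13) have that size. The resulting stiffness, linear in $|q|$, comes from the deformation of the adjoining facets, as for a contact line [10]. SPZ also report Monte Carlo data for a discrete model with $L\le96$ in support of their form. We have not reanalyzed those data.

We now turn to the nonlinear equation, with $\eta=0$ and $L_x=L_y=L$. Smooth initial data have smooth global solutions by standard parabolic theory, since $F$ bounds $\nabla h$ in every $L^p$, $p<\infty$. Let $\mathcal B_\delta$ be the set of smooth surfaces that can be joined to $h_c$ by a piecewise smooth path along which

$$\Lambda\equiv\sqrt{\ln L}\,\|f\|\le\delta.$$

There are constants $\delta_0$ and $L_0$ such that the following statements hold for all $\delta\le\delta_0$ and $L\ge L_0$.

**(a)** A solution that starts in $\mathcal B_\delta$, with initial force $f_0$, stays there and converges to a translate $h_\infty$ of $h_c$. Moreover,

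$$\|f(t)\|\le\|f_0\|e^{-\lambda t},\qquad\|h(t)-h_\infty\|\le\frac{\|f_0\|}\lambda e^{-\lambda t},\qquad\lambda=\frac{8\pi^2}{L^2}\Big(1-C\delta-\frac CL\Big).\tag{15}$$

**(b)** In the coordinate $\chi$ defined by (17) below, the solution follows the linear theory at all times:

$$\|\chi(t)-e^{-t\mathcal L}\chi(0)\|\le C\delta L^2\|f_0\|.\tag{16}$$

**(c)** For every $0<s\le c\delta L/\sqrt{\ln L}$, the set $\mathcal B_\delta$ contains a surface whose two walls are displaced, at all $t\ge0$, by $s\cos(2\pi x/L)\,e^{-8\pi^2t/L^2}$. The root-mean-square error is at most $C(\delta+1/L)^{1/4}s$.

Statement (c) shows that the rate in (15) is sharp and that nearly macroscopic displacements are covered. Walls of arbitrary shape are covered too. For any smooth $a$ of period 1, substituting $h=x+\Phi(y-s\,a(x/L))$ with $s\le L$ into (1) gives $\|f\|^2\le C_a(s^2/L^2+s^4/L^3)$. This surface therefore lies in $\mathcal B_\delta$ for $s\le c_a\delta L^{3/4}(\ln L)^{-1/4}$.

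The proof uses coordinates in which $F$ is convex. Given a periodic function $\chi(x,Y)$, apply (4) and (5) on each line of constant $x$. Let $\rho$ be a smooth even kernel of unit mass supported in $[-1,1]$. Define $A$, $w$, and the surface $h$ by

$$A=\rho*_YB,\qquad w=\chi+A\varphi,\qquad h(x,Y+A)=x+\Phi(Y)+w.\tag{17}$$

To first order, $h=h_c+\chi$. The map $\chi\mapsto U=(A,w)$ is linear and commutes with $\partial_x$. By (5), it is bounded on each line in both the $L^2$ and the maximum norm. It sends the zero modes to constants. From (4),

$$w_Y=\gamma+A_Y\varphi+\sum_j(A-a_j)\kappa_j,\qquad A_Y=\rho*_YB',\qquad|B'|=|\gamma^{\rm e}|.\tag{18}$$

Because $B=a_j$ where $\kappa_j$ is centered, $\|U_Y\|_{H^1}\le C\|\gamma\|_{H^1}$ on each line. The same holds if both norms are replaced by their suprema over unit intervals $I$ of the $Y$ axis.

Put $P=\nabla U$ and $Q(\chi)=\langle\chi,\mathcal L\chi\rangle$. By (3) and (6), $Q$ controls $\chi_x$, $\chi_{xx}$, $\chi_{xY}$, $\gamma$, and $\gamma_Y$ in $L^2$. Hence

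$$\|P\|_{H^1}^2\le CQ(\chi).\tag{19}$$

We measure the nonlinearity by

$$\theta=\sup_{x,I}\left(\|P\|_{L^2(I)}+\|\nabla P\|_{L^2(I)}\right),\tag{20}$$

so that $|P|\le C\theta$, and we work where $\theta\le\theta_0$, a small constant. No bound on $U$ itself is imposed.

From now on $f$ and the slopes are evaluated at $(x,Y+A)$. With $J=1+A_Y$, the slopes are $v=h_y=(\varphi+w_Y)/J$ and $h_x=1+w_x-A_xv$. Norms in the two coordinate systems agree up to a factor $1+O(\theta)$.

Let $\chi$ move along a straight line with velocity $\zeta$, and let $Z=(Z_1,Z_2)$ be the corresponding velocity of $U$. Differentiating (17) twice gives

$$\dot h=Z_2-vZ_1\equiv T\zeta,\qquad J\ddot h=Z_1^2v_Y-2Z_1(\partial_YZ_2-v\,\partial_YZ_1).\tag{21}$$

Since $T\zeta=\zeta-(v-\varphi)Z_1$, we have $T=1+O(\theta)$. Likewise, on each line, the equation for $A$ obtained by inserting $\chi=h(x,Y+A)-x-\Phi-A\varphi$ into $A=\rho*_YB$ has linearization $1+O(\theta)$ in the maximum norm. By the implicit function theorem, $\chi$ can be followed smoothly along any smooth path of surfaces for as long as $\theta\le\theta_0$.

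For any pair $(A,w)$ we can write $F=\int G\,dx\,dY$. The essential point is that $G$ contains neither $x$ nor $U$. It is a quadratic polynomial in $\nabla P$, with coefficients that are smooth in $P$, $\varphi$, and $\varphi'$.

Denote $F$, as a function of $\chi$, by $\mathcal F$. Then $\mathcal F'\zeta=\int Jf\,T\zeta$, and at $\chi=0$ we have $\mathcal F'=0$ and $\mathcal F''=Q$. The integrand of $\mathcal F''[\zeta,\zeta]$ differs from its value at $\chi=0$ by at most a constant times

$$|P||\nabla\nabla Z|^2+(|P|+|\nabla P|)|\nabla Z||\nabla\nabla Z|+(|P|+|\nabla P|+|\nabla P|^2)|\nabla Z|^2.$$

On each $I$ we bound $\sup|\nabla Z|$ by its $H^1(I)$ norm, and then use (19). This gives the first of the estimates

$$|\mathcal F''[\zeta,\zeta]-Q(\zeta)|\le C\theta Q(\zeta),\qquad|\mathcal F'\zeta-\langle\chi,\mathcal L\zeta\rangle|\le C\theta\sqrt{Q(\chi)Q(\zeta)}.\tag{22}$$

The second follows by polarization and integration along the segment from $0$ to $\chi$.

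The central step is to show that a small force implies a small nonlinearity:

$$\theta\le\theta_0\quad\Longrightarrow\quad\theta\le C\Lambda.\tag{23}$$

We need an inequality of Brezis–Gallouet type [11]. For a periodic function $g$ with mean $\langle g\rangle$,

$$\|g-\langle g\rangle\|_\infty\le C\sqrt{\ln L}\,(\|\nabla g\|+\|\nabla g_x\|).\tag{24}$$

It follows from the Cauchy–Schwarz inequality and $L^{-2}\sum_{(q,p)\ne0}[(q^2+p^2)(1+q^2)]^{-1}\le C\ln L$.

Consider first the derivatives along the walls. Translation invariance in $x$ gives $\mathcal F''[\chi_x,\chi_x]=-\mathcal F'\chi_{xx}$. By (22), $Q(\chi_x)\le C\|f\|\|\chi_{xx}\|\le C\|f\|Q(\chi_x)^{1/2}$. Together with (19) and (24), this yields

$$Q(\chi_x)^{1/2}+\|P_x\|_{H^1}+\sup_x\|P_x\|_{L^2(dY)}\le C\|f\|,\qquad\|U_x\|_\infty\le C\Lambda.\tag{25}$$

Every entry of (20) that contains an $x$ derivative is thus $O(\Lambda)$. By (18), it remains to bound $\gamma$ in $H^1(I)$.

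For this we vary $w$ at fixed $A$. With subscripts on $G$ denoting partial derivatives,

$$\partial_YM=-Jf-\partial_xG_{w_x}+\partial_x^2G_{w_{xx}},\qquad M\equiv G_{w_Y}-\partial_xG_{w_{xY}}-\partial_YG_{w_{YY}}.\tag{26}$$

The function $G_{w_x}=JW'(h_x)$ does not involve $\nabla P$, and $G_{w_{xx}}$, $G_{w_{xY}}$, $G_{w_{YY}}$ are affine in $\nabla P$. As in the proof of (22), the $x$ derivatives of these four have $L^2$ norm at most $C\|P_x\|_{H^1}\le C\|f\|$. The function $G_{w_Y}$ is quadratic in $\nabla P$. Its $x$ derivative is bounded in $L^1(I)$ by the $L^2(I)$ norms of $P_x$ and $\nabla P_x$, and hence in $L^2_xH^{-1}_Y$ by $C\|f\|$.

Let a bar denote convolution with $\rho$ in $x$, so that further $x$ derivatives can be placed on $\rho$. Equation (26) then bounds $\bar M_Y$ in $L^2$ and $\bar M_x$ in $L^2_xH^{-1}_Y$ by $C\|f\|$, along with their $x$ derivatives. Since $\|g\|\le C(\|g\|_{H^{-1}}+\|g_Y\|)$ on each line, we get $\|\nabla\bar M\|+\|\nabla\bar M_x\|\le C\|f\|$. By (24), $\bar M=m+O(\Lambda)$ uniformly, with $m$ a constant.

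Now we expand $M$. By (25), dropping the entries that contain an $x$ derivative changes $G_{w_Y}$ in $L^1(I)$, and $G_{w_{YY}}$ in $L^2(I)$, by $O(\Lambda)$. The term $\partial_x\bar G_{w_{xY}}$ is also $O(\Lambda)$ in $L^2(I)$. What remains of $M$ is the one-dimensional expression $W'(v)-\frac12v_{yy}$, with $\partial_y=J^{-1}\partial_Y$. It vanishes at $U=0$, and its linear part is

$$H(w_Y-A_Y\varphi)+A_Y\varphi''+\tfrac12A_{YY}\varphi'=H\chi_Y.$$

The Taylor remainders of $G_{w_Y}$ and $G_{w_{YY}}$ are $O(\theta^2)$ in the same two norms. On each line, therefore,

$$H\bar\chi_Y=m+r_0+\partial_Yr_1,\qquad\sup_I\left(\|r_0\|_{L^1(I)}+\|r_1\|_{L^2(I)}\right)\le C(\Lambda+\theta^2).\tag{27}$$

Put $\Gamma=\sup_I\|\bar\gamma\|_{H^1(I)}$. The difference $H\bar\chi_Y-H\bar\gamma=-\frac12E_0(\bar a_1-\bar a_2)e_0$ is $O(e^{-\ell}\Gamma)$. Pairing (27) with $e_0$ thus gives $|m|\le C(\Lambda+\theta^2+e^{-\ell}\Gamma)$.

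Let $\Pi$ be the projection onto the span of $\kappa_1,\kappa_2$. Then $H\bar\gamma=(H+2\Pi)\bar\gamma$, and $H+2\Pi$ is uniformly coercive in $H^1$. We test (27) with $e^{-2\alpha\,\mathrm{dist}(Y,I)}\bar\gamma$. The kernel of $\Pi$ decays exponentially, so the weight changes the quadratic form by a relative amount $O(\alpha)$. For a small fixed $\alpha$ we obtain $\Gamma\le C(\Lambda+\theta^2+e^{-\ell}\Gamma)$, and the last term can be absorbed.

Finally, $\|\gamma-\bar\gamma\|_{H^1}\le CQ(\chi_x)^{1/2}\le C\|f\|$ on each line. Hence $\theta\le C(\Lambda+\theta^2)$, which proves (23) when $\theta_0$ is small. By continuity along the defining path, every surface in $\mathcal B_{2\delta}$ has the form (17) with $\theta\le C\Lambda$.

We can now follow the dynamics. The chain rule gives

$$F''[\dot h,\dot h]=\mathcal F''[\zeta,\zeta]-\mathcal R,\qquad\mathcal R=\int Jf\,\ddot h\,dx\,dY.\tag{28}$$

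Along a solution, $\frac12\partial_t\|f\|^2=-F''[f,f]$. We therefore take $\zeta=\chi_t$, for which $T\zeta=-f$.

The invariance of $F$ under translations in $h$ and $y$ gives $\int f\,dx\,dy=\int fh_y\,dx\,dy=0$. The component of $\zeta$ along the zero modes is thus $O(\theta)\|\zeta\|$. By (10),

$$Q(\zeta)\ge8\pi^2L^{-2}(1-C\theta-C/L)\|\zeta\|^2.$$

Insert $f=vZ_1-Z_2$ and (21) into $\mathcal R$. The terms containing $v_Y$ and $vv_Y=\frac12(v^2)_Y$ can be integrated by parts, which leaves $|\mathcal R|\le C\int|Z|^2|\nabla Z|$. Ladyzhenskaya's inequality, $\|Z\|_{L^4}^2\le C\|Z\|(\|\nabla Z\|+\|Z\|/L)$, together with (19) and the last display, gives $|\mathcal R|\le C\|f\|Q(\zeta)$. Consequently

$$\tfrac12\partial_t\|f\|^2\le-(1-C\delta)Q(\zeta)\le-\lambda\|f\|^2$$

as long as the solution lies in $\mathcal B_{2\delta}$. It therefore never leaves $\mathcal B_\delta$, and (15) follows by integration. Since $\chi$ converges and $P\to0$, the limit has constant $U$ and is a translate of $h_c$. This proves (a).

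For (b), note that $\mathcal F'$ annihilates the zero modes. Applying (22) to the component of $\chi$ orthogonal to them, and using (10), gives

$$Q(\chi)\le CL^2\|f\|^2.\tag{29}$$

The equation of motion reads $\mathcal F'\zeta=-\int J\,T\chi_t\,T\zeta$ for all $\zeta$. Choose $\zeta=r\equiv\chi-e^{-t\mathcal L}\chi(0)$. By (22),

$$\tfrac12\partial_t\|r\|^2+Q(r)\le C\delta\left(\|f\|\|r\|+\sqrt{Q(\chi)Q(r)}\right).$$

Hence $\partial_t\|r\|^2\le C\delta\|f\|\|r\|+C\delta^2L^2\|f\|^2$. Integrating with (15) gives (16).

For (c), we prepare the surface by applying a weak external force. Put $q=2\pi/L$ and $\chi_*=-s\varphi\cos qx$, which corresponds to $U=(s\cos qx,0)$. Let $f_*=2q^2\chi_*$, regarded as a function of $(x,y)$, so that $\|f_*\|\le Cs/L$. We solve $f=\sigma f_*$ for $0\le\sigma\le1$ by continuation from $h_c$. We require $h-h_c$ to have zero mean and to be invariant under $(x,y)\to(x+L/2,-y)$. The branch lies in $\mathcal B_\delta$ as far as it exists.

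The symmetry is inherited by $\chi$ and $\zeta$. It excludes the zero mode $\varphi$ and makes $A$ and $Z_1$ average to zero in $x$. Thus $\|Z_1\|^2\le CL^2Q(\zeta)$. The trace inequality

$$\int\sup_Yg^2\,dx\le C\left(\|g\|^2/L+\|g\|\|g_Y\|\right)\tag{30}$$

then gives $\int\sup_YZ_1^2\,dx\le CLQ(\zeta)$.

We integrate the $v_Y$ term of $\mathcal R$ by parts and use $|f_*|+\int|\partial_yf_*|\,dy\le Cs/L^2$. The result is $|\mathcal R|\le C(s/L)Q(\zeta)$. By (22) and (28), the linearization of $f$, a self-adjoint elliptic operator, is positive on the chosen class. The branch can therefore always be prolonged. It reaches $\sigma=1$, because (23) bounds $\nabla h$ and elliptic regularity then bounds all higher derivatives. We take this endpoint as the initial surface.

Let $\delta_1=(\delta+1/L)^{1/2}$. Since $|A|\le C\delta L$ and $\varphi$ has bounded variation, shifting the argument of $f_*$ by $A$ changes it by $O(\sqrt\delta\,\|f_*\|)$ in $L^2$. From (3), $\|(\mathcal L-2q^2)\chi_*\|\le CL^{-1/2}\|f_*\|$. Equations (22) and (29) therefore give

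$$|\langle\chi(0)-\chi_*,\mathcal L\zeta\rangle|\le C\delta_1L\|f_*\|Q(\zeta)^{1/2}$$

for $\zeta$ orthogonal to the zero modes. Up to an additive constant, which does not affect $A$, it follows that $\|\chi(0)-\chi_*\|\le C\delta_1sL$. By (16) and Duhamel's formula, the same bound holds for $\chi(t)-e^{-2q^2t}\chi_*$.

Thus $A_*=A-se^{-2q^2t}\cos qx$ satisfies $\|A_*\|\le C\delta_1sL$, while $\|\nabla A_*\|\le Cs$ by (19) and (29). By (30), its mean square on the lines $Y=0$ and $Y=\ell$ is at most $C\delta_1s^2$. The zeros of $h_y$ lie within $O(\theta)$ of these lines, and $\theta\le Cs\sqrt{\ln L}/L$. This proves (c).

It remains to ask why coarsening is slower. With periodic boundary conditions in both directions, the pyramid $\Phi(x)+\Phi(y)$ is stationary. For $1\le s\le L/8$, start instead from

$$h_0=\tfrac12[\Phi(x+s)+\Phi(x-s)]+\Phi(y+\xi),\qquad\xi=\tfrac12[\Phi(x+s)-\Phi(x-s)].$$

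Here the edges are displaced by $\pm s$, and each of their crossings has opened into a roof top of the kind described in [3]. With $\varphi_\pm=\varphi(x\pm s)$, the slopes are $h_y=v=\varphi(y+\xi)$ and $h_x=\frac12(1+v)\varphi_++\frac12(1-v)\varphi_-$.

Let $e[\varphi]=\frac14\varphi'^2+W(\varphi)$, whose integral over a period is $\frac43$ up to exponentially small terms. Because $|\varphi'|\le1-\varphi^2$, the energy density of $h_0$ differs from $e[v]+\frac12\sum_\pm(1\pm v)e[\varphi_\pm]$ by at most

$$C(1-v^2)\left(|\varphi_+-\varphi_-|+|\varphi_+'|+|\varphi_-'|\right).$$

Hence $F[h_0]\le\frac83L+Cs$.

For any periodic surface, the slope $m$ along a line parallel to an axis has zero mean. If $\int e[m]\le2$, it must come within $C/\sqrt L$ of both $1$ and $-1$. The inequality $e[m]\ge|m'|\sqrt{W(m)}$ then gives $\int e[m]\ge\frac43-C/L$, so $F\ge\frac83L-C$. As in the energy argument of [5],

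$$\|h(t)-h_0\|^2\le t\int_0^t\|\partial_th\|^2dt'\le Cst.$$

The normalized function $(2/L)\sin qx\sin qy$ is orthogonal to every translate of the pyramid. The component of $h_0$ along it is $c_1\int\sin qx\,\sin q\xi\,dx$, where $c_1\ge cL$ is the amplitude of the first harmonic of $\Phi$. Since $\xi$ has the sign of $\sin qx$ and is of order $s$, this component is at least $csL$. It cannot halve before a time $csL^2$, which is of order $L^3$ when $s$ is proportional to $L$.

To summarize, the exponent $z=2$ of the two-domain state survives the nonlinearity up to displacements of order $L/\sqrt{\ln L}$, and its walls are logarithmically rough. The contrast with coarsening is therefore not an artifact of linearization. Slower relaxation appears once roof tops are present, which supports the suggestion of SPZ that coarsening requires additional defects. Some questions remain open. Noise has been treated only in the linearized theory, as in [2]. We have not removed the logarithm from the amplitude range. For the pyramid we have only a lower bound on the relaxation time, and we do not determine $n$.

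These results also bear on experiment. Where (1) applies and the noise is weak, images of a long isolated ridge should show the $1/|q|$ spectrum (12) and the nonexponential decay (14). Relaxation times measured on a whole pyramid, on the other hand, can depend on the size of the disturbance.
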